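\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[Local Cut Points and Computable Topology]
{Local Cut Points and\\ the Computable Topology of Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{{\mathbb{N}}}
\def\IQ{{\mathbb{Q}}}
\def\IR{{\mathbb{R}}}
\def\QQ{{\mathcal Q}}
\def\In{\subseteq}
\def\cc{{\mathrm c}}
\def\RCA{{\mathsf{RCA}_0}}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}


\begin{document}

\begin{abstract}
We classify finite polyhedra up to computable homeomorphisms between their sets of computable points.
A finite graph that records the local cut points is a complete invariant.
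In particular, a connected polyhedron that has more than one point and no local cut points
is computably homeomorphic to the plane, whatever its dimension, homotopy type or singularities.
The homeomorphism problem for polyhedra, which is classically undecidable, thus becomes equivalent to graph isomorphism.
Our second main result concerns arbitrary computable Polish spaces $X$:
the product $X\times\IR^2$ is computably homeomorphic to the plane if and only if $X$ is
path connected and locally path connected in a computable sense.
This puts Hilbert space and the Hilbert cube into the class of the plane.
The proofs start from the inverse limit construction behind the Weihrauch classification of the
two-dimensional Brouwer Fixed Point Theorem, which we use to remove points and handles from surfaces.\\[0.2cm]
{\bf Keywords:} Computable analysis, constructive topology, polyhedra, local cut points,
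fixed point theorems, computably enumerable equivalence relations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

This paper is part of the effort to find out how much of classical topology remains
when points and maps are required to be computable.
We write $X_\cc$ for the set of computable points of a space $X$.
Two spaces are {\em c-homeomorphic}, in symbols $X\approx Y$, if there is a bijection
$X_\cc\to Y_\cc$ that is computable in both directions.
By Ce\u{\i}tin's theorem \cite{Cei62}, these are the isomorphisms of Markov's constructive analysis.
They are also the homeomorphisms in the $\omega$-model of $\RCA$ formed by the computable sets.
Such a map is continuous on $X_\cc$, but it need not extend to $X$.
Its computability is essential: merely as topological spaces, all the sets $X_\cc$
without isolated points are homeomorphic to $\IQ$.

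That this topology differs from the classical one has been known for a long time \cite{Ore63}.

\begin{theorem}[Orevkov 1963]
There is a computable retraction of the computable points of the square onto the computable points
of its boundary. Hence some computable self-map of $[0,1]^2_\cc$ has no fixed point.
\end{theorem}

Baigger \cite{Bai85} adapted the fixed point counterexample to computable analysis.
Brattka, Le Roux, Miller and Pauly \cite{BLMP19} determined the uniform content of Brouwer's theorem:
in every dimension $n\geq2$ it is Weihrauch equivalent to Weak K\H{o}nig's Lemma.
For $n=2$ they construct, as an inverse limit, a planar continuum
all of whose points solve a given instance of that lemma.
Other classical theorems fail as well.
Manukyan \cite{Man76} found two constructive arcs that cross the square without meeting,
and Orevkov \cite{Ore69} examined the invariance of dimension for constructive triangulable spaces.
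The work closest to ours is that of Kihara \cite{Kih20}.
He proved that, if Weak K\H{o}nig's Lemma fails, then every Polish space has dimension at most one and embeds into $\IR^3$.

The counterexamples show which distinctions between spaces may be lost. We want to know which ones remain.
The Intermediate Value Theorem holds for computable points,
so a point that locally separates a polyhedron continues to do so.
Our first main result, proved in Section~\ref{sec:classification}, says that nothing else survives.
We associate with every finite polyhedron $P$ a finite graph $\Gamma(P)$,
which describes how $P$ is assembled from arcs, circles and pieces without local cut points, and we prove
\[P\approx P'\iff\Gamma(P)\cong\Gamma(P').\]
The central case is treated in Section~\ref{sec:thick}:
every connected polyhedron with more than one point and no local cut points is c-homeomorphic to $\IR^2$.
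This applies to all connected triangulated manifolds of dimension at least two,
with or without boundary, and equally to singular spaces such as a book with three pages.
Markov \cite{Mar58} proved that the classical homeomorphism problem for finite polyhedra is undecidable.
For the isomorphisms of his own constructive analysis, the problem turns out to be equivalent to graph isomorphism.

Our second main result, proved in Section~\ref{sec:factors}, applies to all computable Polish spaces $X$. It states that
\[X\times\IR^2\approx\IR^2\iff X\text{ is c-connected and locally c-connected,}\]
where the conditions on the right are computable forms of path connectedness and local path connectedness.
The model for this statement is Toru\'nczyk's theorem \cite{Tor74} that the factors of $\ell^2$
are exactly the Polish absolute retracts.
On computable points the plane takes the role of Hilbert space, and in fact $\ell^2\approx\IR^2$.

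Both results rest on the same method.
The computable points of a space can be divided into small open classes,
such that it is semidecidable, though not decidable, whether two points lie in the same class.
Two spaces are c-homeomorphic if each can reproduce such divisions of the other.
This is a back-and-forth argument with maps that have connected fibres, in the spirit of the construction
of the Menger curve by Panagiotopoulos and Solecki \cite{PS22}.
The difficulty is to make the classes connected, since in the plane they obstruct one another.
In Section~\ref{sec:handles} we derive from the construction of \cite{BLMP19}
that a disc is c-homeomorphic to a disc with a handle.
In Section~\ref{sec:extensions} we use such handles to let the classes pass over each other.
Section~\ref{sec:preliminaries} provides the terminology.

\section{Computable Points and Monotone Maps}
\label{sec:preliminaries}

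In this section we fix our setting and show how to divide a space into small classes.
Our reference for computable analysis is \cite{Wei00}.
Computable objects are given by indices, and ``we can compute'' refers to an algorithm on indices.

A {\em computable Polish space} is a complete computable metric space.
The points of its distinguished dense sequence are called {\em special}.
A {\em ball} is an open ball with special centre and positive rational radius, unless another centre is specified.
Euclidean spaces and finite products carry the maximum metric.
For a subset $S$ of a computable Polish space, $S_\cc$ carries the restricted Cauchy representation.

A {\em discrete space} $E$ is the quotient of a non-empty c.e.\ set of numbers, its {\em indices},
by a c.e.\ equivalence relation. A point of $E$ is named by any of its indices, so $E_\cc=E$.
Equality in $E$ is semidecidable.

\begin{definition}[c-maps]
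Let $Y,Z$ be discrete spaces or subsets of computable Polish spaces.
A {\em c-map} $f:Y\to Z$ is a computable function $Y_\cc\to Z_\cc$.
A {\em c-homeomorphism} is a bijective c-map whose inverse is a c-map.
A {\em c-path} is a c-map defined on a compact interval with rational endpoints.
\end{definition}

Statements about values, fibres and surjectivity of c-maps always refer to computable points.

We fix a non-empty co-c.e.\ closed set $A\In(0,1)$ without computable points.
For instance, we can embed into $(0,1)$ the class of all sets that separate two computably inseparable c.e.\ sets.
The components of $\IR\setminus A$ form a discrete space:
the indices are the rationals, and two of them are equivalent if the closed interval between them misses $A$.
Sending $x$ to its component $[x]$ is a c-map on $\IR$, and $[0]\neq[1]$.
Thus a c-path in a discrete space need not be constant.

A {\em computable complex} $K$ is a computable list of rational convex polytopes in some $\IR^d$
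that form a locally finite cell complex. We require that for each computable point of $|K|$
we can find a neighbourhood together with the finitely many cells that meet it.
If $|K|$ is closed in $\IR^d$, we call it a {\em computable polyhedron}.
Examples are $\IR^n$ and all finite polyhedra, which we always realize with rational vertices.

The {\em order} of a point $x\in|K|$ is the number of components of its link, or equivalently of
$(O\cap|K|)\setminus\{x\}$ for a sufficiently small ball $O$ around $x$.
A {\em local cut point} is a point of order at least two.
We call $|K|$ {\em thick} if all its points have order one.
Open subsets of thick polyhedra are thick.

We collect some standard tools. All of them are uniform.

\begin{fact}[Basic tools]
\label{fact:tools}
\ 
\begin{enumerate}
\item For a c-map $g$ from a metric space to a discrete space we can enumerate balls that cover all computable points
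and on each of which $g$ is constant, together with the values. We call them the {\em balls of $g$}.
For a c-map between metric spaces, the preimage of a ball is a c.e.\ union of balls, as far as computable points are concerned.
\item A computable family of c-maps on the closed cells of a computable complex that agree on intersections defines a c-map on the union.
\item Every c.e.\ open subset of a computable polyhedron is of the form $|K|$ for a computable simplicial complex $K$.
\item For a computable sequence $(B_i)$ of balls there is a computable partition of unity $(\varphi_i)$ on their union,
with $\varphi_i=0$ outside $B_i$. Given $x$, we can find a finite set of indices $i$ with $x\in B_i$
and a neighbourhood of $x$ on which all the other $\varphi_i$ vanish.
\item A c-map $f:[0,1]\to\IR$ with $f(0)<0<f(1)$ has a computable zero.
\end{enumerate}
\end{fact}

Item (1) is effective continuity. Item (2) follows from (1), since a small ball around a point meets only cells that contain the point.
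For (3), one exhausts the open set by compact rational polyhedra and triangulates the layers compatibly, as in the classical proof.
For (4), let $B_i=B(c_i,r_i)$ and $u_i(x):=2^{-i}\max(0,1-d(x,c_i)/r_i)$,
and normalize the functions $\max(0,u_i-\frac12\sup_ju_j)$.
Item (5) is proved by bisection.

\begin{definition}[Monotone maps]
A c-map $g:Z\to E$ into a discrete space is {\em monotone} if it is surjective and,
given $x,y\in Z_\cc$ with $g(x)=g(y)$, we can compute a c-path from $x$ to $y$ on which $g$ is constant.
We call $Z$ {\em c-connected} if the map from $Z$ to a point is monotone.
\end{definition}

An index of a monotone map includes an index of the procedure that finds the paths.
A point with a prescribed value can be found by search.
Each fibre of a monotone map between discrete spaces is a c-connected discrete space, uniformly in the fibre.

\begin{definition}[Local c-connectedness]
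\label{def:local}
A computable Polish space $X$ is {\em locally c-connected} if there is a computable sequence $(V_i)$ of c.e.\ open sets such that
\begin{enumerate}
\item given a ball $B$, we can enumerate a set $J$ with $B_\cc=\bigcup_{i\in J}(V_i)_\cc$,
\item $V_i$ is c-connected, uniformly in $i$.
\end{enumerate}
\end{definition}

In a computable polyhedron we take for the $V_i$ the open stars of the vertices of the iterated barycentric subdivisions.
Finite products of locally c-connected spaces are locally c-connected.

Let $J$ be a c.e.\ set such that the $V_i$ with $i\in J$ cover $X_\cc$.
We obtain a discrete space $E_J$ by dividing $J$ by the equivalence relation generated by $V_i\cap V_j\neq\emptyset$.
The c-map $q_J:X\to E_J$ sends $x$ to the class of any $i\in J$ with $x\in V_i$.
It is monotone, since we can search for a chain of overlapping sets $V_i$ and concatenate c-paths in them.
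In a polyhedron, $E_J$ is the set of components of the open set $\bigcup_{i\in J}V_i$.

\begin{lemma}[Refinement]
\label{lem:refinement}
Let $X$ be locally c-connected. Given a monotone map $g:X\to F$ and $k\in\IN$, we can compute a set $J$ as above
and a monotone map $\pi:E_J\to F$ such that $g=\pi q_J$ and all fibres of $q_J$ have diameter at most $2^{-k}$.
\end{lemma}
\begin{proof}
Let $(\varphi_i)$ be a partition of unity for a cover of $X$ by balls of radius $2^{-k-1}$, and put
\[f(x):=\big([2^{i+1}\varphi_i(x)]\big)_{i\in\IN}.\]
Almost all entries of this sequence are $[0]$, with a bound that we can compute from $x$.
Such sequences form a discrete space, and $f$ is a c-map into it.
For each $x$ there is an $i$ with $2^{i+1}\varphi_i(x)\geq1$, so the $i$-th entry of $f(x)$ is not $[0]$.
Then $\varphi_i$ is positive on the whole fibre of $x$. Hence the fibres of $f$ have diameter at most $2^{-k}$.

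Let $J$ consist of the indices that Definition~\ref{def:local}~(1) provides for the balls of the c-map $(g,f)$.
Both $g$ and $f$ are constant on the fibres of $q_J$.
This gives the bound on the diameters, and a surjective c-map $\pi$ with $g=\pi q_J$.
If $i,j\in J$ have the same image under $\pi$, we choose special points in $V_i$ and $V_j$
and join them by a c-path $\gamma$ on which $g$ is constant. Then $\pi$ is constant on the c-path $q_J\gamma$.
\end{proof}

\section{Removing Points and Handles}
\label{sec:handles}

In this section we show that a c-homeomorphism can remove a point or a handle from a surface.
All discs and surfaces are piecewise linear (PL).
Besides the classification of compact surfaces we use three classical facts (see \cite{Moi77,RS72}).
\begin{itemize}
\item If a disc $D'$ lies in the interior of a disc $D$, then $D\setminus\Int D'$ is an annulus.
\item A PL homeomorphism between boundary circles of two annuli, or of two discs, extends to the annuli or discs.
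\item Any two orientation-preserving PL embeddings of a finite disjoint union of discs into $\IR^2$
differ by an orientation-preserving PL homeomorphism of $\IR^2$.
\end{itemize}
A PL map between compact polyhedra is a finite object, and we allow real algebraic coordinates for its description.
The maps we need are specified, once their combinatorial type and finitely many polyhedra are fixed,
by first-order conditions on these coordinates.
By Tarski's theorem such a map can be found by search whenever it exists.

The first lemma is a variant of the inverse limit construction in \cite[Theorem~7.1]{BLMP19}.
We keep the coding by repetition-free words from there, and replace the tilings by the usual way of embedding
an inverse limit of arcs into the plane.

\begin{lemma}[Nested discs]
\label{lem:discs}
There is a computable sequence of discs $D_s\In\IR^2$ with $D_{s+1}\In\Int D_s$
such that $\bigcap_sD_s$ contains no computable point.
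\end{lemma}
\begin{proof}
Let $M_0,M_1$ be disjoint computably inseparable c.e.\ sets.
Let $\Omega_s$ be the finite set of words in the letters $(n,b)$, with $n<s$ and $b\in\{0,1\}$, in which no $n$ occurs twice.
For $w\in\Omega_{s+1}$ we obtain $w^-\in\Omega_s$ by deleting the letter with first entry $s$, if there is one.
We choose non-degenerate closed rational intervals $J^s_w\In(0,1)$ for $w\in\Omega_s$, such that
$J^s_v\In\Int J^s_w$ if $v$ properly extends $w$, and $J^s_v\cap J^s_w=\emptyset$ if $v,w$ are incomparable.
We put $R^s_w:=J^s_w\times[-1,1]$.

Let $\psi_s$ send both endpoints of each $J^{s+1}_w$ to the midpoint of $J^s_{w^-}$, and let it be linear between consecutive endpoints.
If $v$ extends $w$, then $v^-$ extends $w^-$.
So all endpoints that lie in $J^{s+1}_w$ are sent into $\Int J^s_{w^-}$, and by convexity the whole interval is.
For a small enough rational $\delta_s>0$, the PL embedding
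\[e_s(t,u):=(\psi_s(t)+\delta_su,\;t)\]
therefore maps $R^{s+1}_w$ into $\Int R^s_{w^-}$ for every $w\in\Omega_{s+1}$.

Let $w_s\in\Omega_s$ list, in order of appearance, the letters $(n,b)$ such that $n<s$ and $n$ enters $M_b$ within $s$ steps.
Then $w_{s+1}^-$ extends $w_s$. Hence the discs $D_s:=e_0\cdots e_{s-1}(R^s_{w_s})$ are nested as required.

Suppose that $x\in\bigcap_sD_s$ is computable.
Then so is the sequence of points $x_s\in R^s_{w_s}$ with $e_0\cdots e_{s-1}(x_s)=x$.
Let $C_{n,b}$ be the union of the $R^{n+1}_w$ such that $w$ contains $(n,b)$.
The compact sets $C_{n,0}$ and $C_{n,1}$ are disjoint, since the words involved are incomparable.
If $n\in M_b$, then some $w_s$ with $s>n$ contains $(n,b)$, and applying $e_{n+1}\cdots e_{s-1}$ to $x_s$ shows $x_{n+1}\in C_{n,b}$.
For each $n$ we can find a $b$ with $x_{n+1}\notin C_{n,1-b}$. This separates $M_0$ and $M_1$ computably, a contradiction.
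\end{proof}

\begin{proposition}[Removing a point]
\label{prop:point}
Let $D$ be a disc, and let $C\In\Int D$ be a rational point or a disc.
There is a c-homeomorphism $D\setminus C\to D$ that is the identity on $\partial D$.
\end{proposition}
\begin{proof}
We transport the discs of Lemma~\ref{lem:discs} so that $D_0=D$.
We also choose a computable sequence of discs $C_s$ with $C_0=D$, $C_{s+1}\In\Int C_s$ and $\bigcap_sC_s=C$.
Starting with the identity on $\partial D$, we successively compute PL homeomorphisms
$C_s\setminus\Int C_{s+1}\to D_s\setminus\Int D_{s+1}$, each agreeing with the previous one on $\partial C_s$.
Their union is a homeomorphism $D\setminus C\to D\setminus\bigcap_sD_s$ that is computable in both directions.
Its range contains $D_\cc$.
\end{proof}

This yields a version of Orevkov's retraction with connected fibres.

\begin{corollary}[Retraction]
\label{cor:retraction}
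Given a rational convex polytope $\sigma$ of dimension $n\geq2$, we can compute a c-map $r:\sigma\to\partial\sigma$
that is the identity on $\partial\sigma$.
Given $x\in\sigma_\cc$, we can compute a c-path from $x$ to $r(x)$ on which $r$ is constant.
\end{corollary}
\begin{proof}
We may assume that $\sigma=[-1,1]^2\times[-1,1]^{n-2}$.
Proposition~\ref{prop:point} gives a c-homeomorphism $\chi:\IR^2\setminus\{0\}\to\IR^2$ that is the identity outside $(-1,1)^2$.
Let $L:=\{0\}\times(-1,1)^{n-2}$. For $(x,u)\in\sigma\setminus L$ and $\lambda:=1-\|u\|$ we put
$H(x,u):=(\lambda\chi(x/\lambda),u)$ if $\lambda>0$, and $H(x,u):=(x,u)$ if $\lambda=0$.
Since $H$ moves points by at most $2\lambda$, both $H$ and its inverse are computable also where $\lambda=0$.
So $H:\sigma\setminus L\to\sigma$ is a c-homeomorphism, and it fixes $\partial\sigma$.
Let $r$ be $H^{-1}$ followed by the radial projection from the origin.
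The radial segment from a point of $\sigma\setminus L$ to the boundary avoids $L$, and its image under $H$ is the required c-path.
\end{proof}

We now come to handles. A {\em holed torus} is a compact connected orientable surface of genus one with one boundary circle.
The idea is that a torus and a sphere are both built from a disc and two bands.
They differ in the cyclic order in which the bands are attached, and this order is lost when the bands are cut along $A$.
The back-and-forth argument below is an effective relative of Brown's theorem on monotone unions of cells \cite{Bro61}.

\begin{theorem}[Removing a handle]
\label{thm:handle}
Given a holed torus $T$, a disc $D$ and a PL homeomorphism $\partial T\to\partial D$,
we can compute an extension to a c-homeomorphism $T\to D$.
\end{theorem}
\begin{proof}
It suffices to treat one such triple.
The general case follows by composing with a PL homeomorphism of holed tori and one of discs, the latter correcting the boundary values.

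Let $B_0$ and $B_1$ be oriented surfaces, each obtained from the same oriented disc $\Delta$ by attaching two bands $[0,1]^2$
along $\{0,1\}\times[0,1]$, such that $B_0$ is a holed torus and $B_1$ is a sphere with three holes.
Let $W_i$ be the interior of $B_i$ with the set $A\times(0,1)$ removed from each band.
It is c.e.\ open and contains all computable interior points of $B_i$.

One component of $W_i$ consists of the interior of $\Delta$ and the four ends of the bands.
The others are the rectangles $G\times(0,1)$ in the two bands, where $G$ is a bounded component of $\IR\setminus A$.
All components are PL homeomorphic to $\IR^2$, and those of $W_0$ and $W_1$ correspond in the obvious way.
It is semidecidable whether $x\in W_0$ and $y\in W_1$ lie in corresponding components.
Indeed, this holds if and only if polygonal paths in $W_0$ and $W_1$ lead from $x$ and $y$
to the same interior point of $\Delta$, or to points with the same coordinates in the same band.

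We call a PL embedding $h:L\to W_1$ {\em admissible} if $L\In W_0$ is a finite disjoint union of discs,
$h$ preserves orientation, and $h$ maps each disc into the component that corresponds to its own.
This property is semidecidable.

Let $h$ be admissible, and let $N_0\In W_0$ and $N_1\In W_1$ be compact polyhedra.
We claim that $h$ has an admissible extension whose domain and range contain $N_0$ and $N_1$, respectively, in their interiors.
By the third classical fact, applied in each component, $h$ extends to an orientation-preserving PL homeomorphism
$H:W_0\to W_1$ that respects the correspondence.
The compact set $L\cup N_0\cup H^{-1}(N_1)$ meets only finitely many components.
So it lies in the interior of a finite disjoint union of discs, and we restrict $H$ to this union.
This proves the claim. Although $H$ need not be computable, an extension as claimed can be found by search.

We start with the identity on a disc $\Delta'\In\Int\Delta$ and apply the claim along computable exhaustions of $W_0$ and $W_1$.
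The union of the resulting maps is a homeomorphism $W_0\to W_1$ that is computable in both directions.

Capping the boundary circles of $B_0$ and $B_1$ with discs gives a torus $S_0$ and a sphere $S_1$.
Proposition~\ref{prop:point}, applied in small neighbourhoods of the caps, shows that $\Int B_i\approx S_i$. Altogether,
\[S_0\approx\Int B_0\approx W_0\approx W_1\approx\Int B_1\approx S_1,\]
and all these maps are the identity on $\Delta'$.
Their composition restricts to a c-homeomorphism from the holed torus $S_0\setminus\Int\Delta'$ to the disc $S_1\setminus\Int\Delta'$
that is the identity on the boundary.
\end{proof}

\section{Monotone Extensions}
\label{sec:extensions}

The goal of this section is to construct monotone maps on thick polyhedra, one skeleton at a time.
We begin with edges, which we want to map onto the whole target.

\begin{lemma}[Surjective paths]
\label{lem:paths}
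Given a c-connected discrete space $F$ and $a,b\in F$, we can compute a surjective c-path in $F$ from $a$ to $b$.
\end{lemma}
\begin{proof}
Write $A=\bigcap_kA_k$ for a computable decreasing sequence of finite unions of closed rational intervals in $(0,1)$.
Let $\alpha_k:=\min A_k$, and fix a rational $\eta$ with $0<3\eta<\alpha_0$. The intervals
\[I_k:=[\alpha_k-3\eta4^{-k},\;\alpha_k-2\eta4^{-k}]\In(0,1)\]
are pairwise disjoint.
Every computable point has positive distance from some $A_k$.
So we can find a neighbourhood of it and a bound beyond which no $I_k$ meets that neighbourhood.

On $I_k$ we run through a c-path from $a$ to the $k$-th enumerated index of $F$ and back. Outside the $I_k$ we stay at $a$.
By the previous paragraph this defines a c-path on $[0,1]$. We append a c-path from $a$ to $b$.
\end{proof}

The two-dimensional case of the next result is where the handles are used.

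\begin{proposition}[Monotone extension]
\label{prop:extension}
Let $\sigma$ be a rational convex polytope, and let $g:\partial\sigma\to F$ be a c-map into a discrete space.
Suppose that $\dim\sigma=2$ and $g$ is surjective, or that $\dim\sigma\geq3$ and $g$ is monotone.
Then we can compute a monotone extension $\sigma\to F$ of $g$.
\end{proposition}
\begin{proof}
If $\dim\sigma\geq3$, we compose $g$ with the retraction of Corollary~\ref{cor:retraction}.

Let $\dim\sigma=2$. By Fact~\ref{fact:tools}~(1) we can enumerate open arcs $a_i\In\partial\sigma$
that cover all computable points and on which $g$ has constant values $e_i$.
Let $(i_k,j_k)_{k\in\IN}$ enumerate all pairs $(i,j)$ with $e_i=e_j$.
We work in the cylinder $C:=\partial\sigma\times[0,\infty)$, whose boundary we identify with $\partial\sigma$.
For each $k$ we choose two disjoint rational discs, one in $a_{i_k}\times(k,k+1)$ and one in $a_{j_k}\times(k,k+1)$.
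We also choose a disc $D_k\In\partial\sigma\times(k,k+1)$ that contains both in its interior.
We remove the interiors of the two small discs and join their boundaries by a tube, in such a way that $D_k$ becomes a holed torus.
Let $N$ be the surface that results from all these changes.

We define a c-map $g_N:N\to F$ by $g_N(x,t):=g(x)$ outside the tubes and by the constant value $e_{i_k}$ on the $k$-th tube.
For $e\in F$, let $O_e$ be the union of the arcs $a_i$ with $e_i=e$.
The sets $O_e$ are pairwise disjoint, since arcs that overlap share a rational point.
Let $N_e$ consist of the part of $O_e\times[0,\infty)$ that is left in $N$ and of the tubes with value $e$.
The sets $N_e$ are open and pairwise disjoint, and their union is a c.e.\ open set that contains $N_\cc$.

Each $N_e$ is connected. Indeed, a component of $O_e\times[0,\infty)$ stays connected when the interiors of a
locally finite family of disjoint discs in it are removed, and any two such components are joined by a tube.
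Hence, given two computable points with the same value, we can search for a polygonal path between them in $\bigcup_eN_e$.
It stays in one $N_e$. So $g_N$ is monotone.

Theorem~\ref{thm:handle}, applied in every $D_k$, gives a c-homeomorphism $N\to C$.
Moreover, $C$ is computably homeomorphic to $\sigma$ minus an interior point, so $C\approx\sigma$ by Proposition~\ref{prop:point}.
These maps are the identity on $\partial\sigma$, and they carry $g_N$ to the required extension.
\end{proof}

The absence of local cut points enters through the following lemma.

\begin{lemma}[Gluing]
\label{lem:gluing}
Let $K$ be a computable complex such that $|K|$ is connected and thick.
Let $g:|K|\to F$ be a c-map into a discrete space that is surjective on every edge
and, uniformly, monotone on every cell of dimension at least two. Then $g$ is monotone.
\end{lemma}
\begin{proof}
By thickness, every point lies in a cell of dimension at least two.
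Since the links of the vertices are connected, and so is the $1$-skeleton,
any two such cells are joined by a finite chain of such cells in which consecutive members share an edge.

Let $g(x)=g(y)$. We can find a small open star around $x$ on which $g$ is constant, and move $x$ to its centre along a segment.
We do the same for $y$. So we may assume that $x,y$ are rational, and we can search for a chain as above
whose first cell contains $x$ and whose last cell contains $y$.
On each shared edge we find a point with value $g(x)$.
We join consecutive points within the cells of the chain, keeping the value constant.
\end{proof}

\begin{proposition}[Lifting]
\label{prop:lifting}
Let $P$ be a thick computable polyhedron. Given a map $q_J:P\to E_J$ and a monotone map $\pi:E'\to E_J$,
we can compute a monotone map $g:P\to E'$ with $\pi g=q_J$.
\end{proposition}
\begin{proof}
We triangulate the open set $U:=\bigcup_{i\in J}V_i$, which is thick and contains $P_\cc$.
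Each simplex $\sigma$ lies in a component of $U$, which is a point of $E_J$. Let $F_\sigma$ be the fibre of $\pi$ over this point.

We define $g$ on $\sigma$, with values in $F_\sigma$, by induction on $\dim\sigma$.
At vertices we choose any values. On edges we use Lemma~\ref{lem:paths}.
On triangles we take monotone extensions by Proposition~\ref{prop:extension}.
If $\dim\sigma\geq3$, then $\partial\sigma$ is connected and thick, so $g:\partial\sigma\to F_\sigma$ is monotone by Lemma~\ref{lem:gluing},
and Proposition~\ref{prop:extension} applies again.

By Fact~\ref{fact:tools}~(2) this defines a c-map $g:P\to E'$. It is surjective and satisfies $\pi g=q_J$.
Two points with the same value lie in the same component of $U$.
The search in the proof of Lemma~\ref{lem:gluing} therefore succeeds and joins them within their fibre.
\end{proof}

\section{Polyhedra without Local Cut Points}
\label{sec:thick}

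In this section we carry out the back-and-forth argument.
We state it in a form that also serves for the infinite-dimensional spaces of Section~\ref{sec:factors}.

\begin{definition}[Flexible spaces]
A computable Polish space $X$ is {\em flexible} if there is a class $\QQ$ of (indices of) surjective c-maps from $X$ to discrete spaces
that contains a map to a point and has the following property.
Given $q:X\to E$ in $\QQ$, a monotone map $\pi:E'\to E$ and $k\in\IN$, we can compute
$q':X\to E''$ in $\QQ$ and a monotone map $\pi':E''\to E'$
such that $\pi\pi'q'=q$ and all fibres of $q'$ have diameter at most $2^{-k}$.
\end{definition}

\begin{theorem}[Back and forth]
\label{thm:back-and-forth}
Any two flexible spaces are c-homeomorphic.
\end{theorem}
\begin{proof}
Let $X,Y$ be flexible. We compute discrete spaces $E_k$, monotone maps $\pi_k:E_{k+1}\to E_k$,
and maps $q_k:X\to E_k$ for even $k$ and $q_k:Y\to E_k$ for odd $k$, taken from the respective classes.
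The spaces $E_0$ and $E_1$ are points.
Given $q_k$ and $\pi_k$, flexibility provides $q_{k+2}$ and $\pi_{k+1}$ such that
\[\pi_k\pi_{k+1}q_{k+2}=q_k\]
and the fibres of $q_{k+2}$ have diameter at most $2^{-k}$.

A {\em thread} is a computable sequence of points $e_k\in E_k$ with $\pi_k(e_{k+1})=e_k$.
From $x\in X_\cc$ we can compute the unique thread with $e_k=q_k(x)$ for all even $k$.
Conversely, given a thread, we search for special points $x_k$ with $q_k(x_k)=e_k$ for even $k$.
For even $j\geq k$ we have $q_k(x_j)=e_k$.
So the $x_k$ converge at a known rate to a point $x\in X_\cc$, and $q_k(x)=e_k$ because $q_k$ is locally constant.
The bound on the fibres shows that no other point has this thread.
Thus $X_\cc$ is in bijection with the set of threads, computably in both directions.
The odd levels give the same for $Y_\cc$.
\end{proof}

\begin{theorem}[Thick polyhedra]
\label{thm:thick}
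Every connected computable polyhedron with more than one point and without local cut points is c-homeomorphic to $\IR^2$.
\end{theorem}
\begin{proof}
Such a polyhedron is thick. Let $\QQ$ be the class of its maps $q_J$.
It contains a map to a point, obtained from the set of all indices.
Given $q_J$, $\pi$ and $k$, we apply Proposition~\ref{prop:lifting} and then Lemma~\ref{lem:refinement}.
This shows that the polyhedron is flexible. The same applies to $\IR^2$, and Theorem~\ref{thm:back-and-forth} gives the claim.
\end{proof}

\begin{corollary}[Manifolds]
All connected computably triangulated PL manifolds of dimension at least two, with or without boundary, are c-homeomorphic.
\end{corollary}

Here the manifolds are understood to be computable polyhedra.
For instance, the square is c-homeomorphic to the torus.
So the failure of Brouwer's theorem takes a strong form:
the computable points of the square carry a computable group structure, and the computable rotations of the circle act freely on them.

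Kihara asked whether $\RCA$ proves that $\IR^3$ does not embed into $\IR^2$,
and whether it proves that Euclidean spaces of different dimensions are not homeomorphic \cite[Questions~1 and~2]{Kih20}.
A c-map between Euclidean spaces has a computable code as a continuous function in the sense of \cite[II.6.1]{Sim09}.
Hence a special case of Theorem~\ref{thm:thick} shows that both statements fail in the model of computable sets.

\section{The Classification of Finite Polyhedra}
\label{sec:classification}

We now allow local cut points. Let $P$ be a finite polyhedron.
We call $x\in P$ a {\em node} if $x$ is isolated or the order is not constant on any neighbourhood of $x$.
The interior points of maximal edges have order two, and all other points that are not vertices have order one.
It follows that every node is a vertex.

Let $S$ be the set of nodes. On each component of $P\setminus S$ the order is constant.
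The component is thick if this order is one. Otherwise it is an open arc or a circle, and we call it {\em thin}.

\begin{definition}[Cut graph]
The {\em cut graph} $\Gamma(P)$ is the following bipartite multigraph.
Its vertices are the nodes and the components of $P\setminus S$, labelled as ``node'', ``thin'' or ``thick''.
For a node $x$ and a small ball $O$ around $x$, each component of $(O\cap P)\setminus\{x\}$ contributes an edge
from $x$ to the component of $P\setminus S$ that contains it.
Isomorphisms of cut graphs have to preserve the labels.
\end{definition}

The following lemma shows that c-paths cannot jump over a local cut point.

\begin{lemma}[Separation]
\label{lem:separation}
Let $(O,T)$ be either $(P,S)$ or $(B\cap P,\{x\})$, where $B$ is a sufficiently small ball of rational radius around a point $x\in P_\cc$.
Two computable points of $O\setminus T$ are joined by a c-path in $O\setminus T$
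if and only if they lie in the same component of $O\setminus T$.
\end{lemma}
\begin{proof}
Points in the same component are joined by a polygonal path.
Conversely, $O\setminus T$ has finitely many components, and each is c.e.\ open. Let $C$ be one of them.
Let $f(y):=\min(1,d(y,T))$ for $y\in C$, and $f(y):=-\min(1,d(y,T))$ for $y\in O\setminus C$.
This is a c-map on $O$, since its sign can be determined as soon as $d(y,T)>0$ is verified.
By Fact~\ref{fact:tools}~(5), a c-path in $O$ from $C$ to another component meets $T$ at a computable parameter.
\end{proof}

\begin{theorem}[Classification]
\label{thm:classification}
Two finite polyhedra $P$ and $P'$ are c-homeomorphic if and only if $\Gamma(P)\cong\Gamma(P')$.
\end{theorem}
\begin{proof}
We first show that $\Gamma(P)$ can be recovered from the topology of $P_\cc$ and its c-paths.
Both are preserved by c-homeomorphisms.
By Lemma~\ref{lem:separation}, the order of $x\in P_\cc$ is the least $n$ with the following property:
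every neighbourhood $U$ of $x$ in $P_\cc$ contains a neighbourhood $V$ of $x$
such that $V\setminus\{x\}$ meets at most $n$ of the c-path components of $U\setminus\{x\}$.
The order is constant on each open simplex, and the computable points are dense in each open simplex.
So the orders of the computable points determine the nodes.
By Lemma~\ref{lem:separation} again, the components of $P\setminus S$ correspond to the c-path components of $P_\cc\setminus S$,
and the order tells us which are thick.
Finally, the number of edges between a node $x$ and a component $C$ is given by the above description of the order,
with $V\cap C$ in place of $V\setminus\{x\}$.

Conversely, suppose that an isomorphism $\Gamma(P)\to\Gamma(P')$ is given.
We compactify each component $C$ of $P\setminus S$ by adding one point for every edge of $\Gamma(P)$ at $C$.
The result is a connected finite polyhedron $\widehat C$.
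The link of an added point is the corresponding component of the link of the node.
Hence $\widehat C$ is thick if $C$ is. If $C$ is thin, then $\widehat C$ is an arc whose endpoints are the added points, or a circle without added points.
We recover $P$ from $S$ and the $\widehat C$ by identifying each added point with its node.

Let $C'$ correspond to $C$.
We need a c-homeomorphism $\widehat C\to\widehat{C'}$ that matches the added points as prescribed by the isomorphism.
For thin components there is a PL homeomorphism that does this.
Thick components can both be identified with $\IR^2$ by Theorem~\ref{thm:thick}.
The added points then become two tuples of distinct computable points, of the same length.
Some computable homeomorphism of the plane takes one tuple to the other,
as one sees by pushing the points, one at a time, along polygonal arcs that avoid the others.

These maps and the given bijection between the nodes combine to a bijection $P_\cc\to P'_\cc$.
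It is computable in both directions by Fact~\ref{fact:tools}~(2).
\end{proof}

For example, a sphere, a sphere with two points identified, and two spheres joined at a point
are pairwise not c-homeomorphic. In each of them, the spheres may be replaced by any connected thick finite polyhedra.

\begin{corollary}[Homeomorphism problem]
It is decidable whether two finite simplicial complexes have c-homeomorphic polyhedra.
This problem is polynomial-time equivalent to graph isomorphism.
\end{corollary}
\begin{proof}
The cut graph can be computed in polynomial time from the links of the vertices,
and isomorphism of labelled multigraphs reduces to graph isomorphism.
Conversely, given a finite graph, attach a $2$-simplex by one of its corners at every vertex.
The cut graph of the resulting polyhedron determines the given graph up to isomorphism.
\end{proof}

\section{Factors of the Plane}
\label{sec:factors}

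In this section we characterize the spaces $X$ with $X\times\IR^2\approx\IR^2$.
A general space has no cells over which we could extend a map.
Instead we solve the lifting problem in an additional factor, with the point of the given space as a parameter.

\begin{proposition}[Lifting with an additional factor]
\label{prop:factor-lifting}
Let $Z$ be a computable Polish space. Given monotone maps $q:Z\to E$ and $\pi:E'\to E$,
we can compute a monotone map $g:Z\times\IR^2\to E'$ with $\pi g(z,v)=q(z)$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:thick} we may replace $\IR^2$ by $Q:=\Delta\times\IR$, where $\Delta$ is a triangle.
The proof has four parts.\smallskip

\noindent{\bf A map into a forest.}
Let $(B_i)_{i\in\IN}$ be the balls of $q$, with values $e_i$.
We enumerate the pairs $i<j$ with $e_i=e_j$, and we join $i$ and $j$ by an edge of length one
unless they are already connected by earlier edges.
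This yields a forest $\tau$ in which $i$ and $j$ lie in the same tree if and only if $e_i=e_j$.
A point of $\tau$ is named by a finite subtree and a point in it.

Let $(\varphi_i)$ be a partition of unity for the $B_i$.
For $z\in Z_\cc$, let $m(z)$ be the point $t$ that minimizes $\sum_i\varphi_i(z)d(t,i)^2$ in the tree that belongs to $q(z)$.
This function is strictly convex along geodesics.
Its minimizer is therefore unique, and it lies in every subtree that contains the vertices of positive weight.
By Fact~\ref{fact:tools}~(4) we can find a neighbourhood of $z$ on which $m$ takes values in a fixed finite subtree.
There $m$ is computable, being the unique minimizer of a computable function on a computably compact set.\smallskip

\noindent{\bf A family of monotone maps.}
For each vertex $i$ let $F_i:=\pi^{-1}(e_i)$.
By Lemma~\ref{lem:paths} and Proposition~\ref{prop:extension} we compute a monotone map $g_i:\Delta\to F_i$ that is surjective on each edge of $\Delta$.

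For an edge $ij$ of $\tau$ with $i<j$, we place $g_i$ and $g_j$ on the bottom and the top of the prism $\Delta\times[-1,1]$.
We extend over the vertical edges by Lemma~\ref{lem:paths} and over the side faces by Proposition~\ref{prop:extension}.
The map on the boundary is monotone by Lemma~\ref{lem:gluing}, so it extends to a monotone map $h_{ij}$ on the prism.
We continue $h_{ij}$ to $Q$ by $h_{ij}(w,s):=g_i(w)$ for $s\leq-1$ and $h_{ij}(w,s):=g_j(w)$ for $s\geq1$. It remains monotone.

We identify the edge $ij$ computably with $[-\infty,\infty]$, with $i$ at $-\infty$.
For interior points $t$ of this edge, and for vertices $i$, we put
\[G(t,w,s):=h_{ij}(w,s+t),\qquad G(i,w,s):=g_i(w).\]
For bounded $s$ and $t$ sufficiently close to a vertex the two formulas agree.
So $G$ is a c-map over every finite subtree.
Now $g(z,v):=G(m(z),v)$ is a c-map with $\pi g(z,v)=q(z)$.\smallskip

\noindent{\bf Sections.}
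Fix an index of a point $e\in E'$, and consider the tree that belongs to $\pi(e)$.
For each of its vertices $i$ we find $w_i\in\Delta$ with $g_i(w_i)=e$.
For each of its edges $ij$ we compute a c-path $\beta:[-1,1]\to Q$ from $(w_i,-1)$ to $(w_j,1)$ on which $h_{ij}$ has the value $e$.
On this edge we define
\[\rho(t):=\begin{cases}
(w_i,0)&\text{if }t\leq-1,\\
\beta(t)-(0,t)&\text{if }-1\leq t\leq1,\\
(w_j,0)&\text{if }t\geq1.
\end{cases}\]
Then $\rho$ is a c-map on every finite subtree, and $G(t,\rho(t))=e$ for all computable $t$.
In particular, $g$ is surjective.\smallskip

\noindent{\bf Monotonicity.}
Let $g(z,v)=e$, where $v=(w,s)$, and let $t:=m(z)$.
We first join $v$ to $\rho(t)$ by a c-path on which $G(t,\cdot)$ is constant.
We can verify at least one of two alternatives.

The first is that $t$ is an interior point of an edge. Then $G(t,\cdot)$ is a translate of a monotone map $h_{ij}$, and we are done.
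The second is that $t$ is so close to a vertex $i$ that $\rho(t)=(w_i,0)$ and
$G(t,w',s')=g_i(w')$ whenever $|s'|\leq|s|$.
Then we move from $(w,s)$ straight to $(w,0)$ and use that $g_i$ is monotone.

If also $g(z',v')=e$, then $q(z)=q(z')$, and we compute a c-path $\gamma$ from $z$ to $z'$ on which $q$ is constant.
The c-path $u\mapsto(\gamma(u),\rho m\gamma(u))$ lies in the fibre of $g$ over $e$.
Together with the paths just constructed over $z$ and $z'$, it joins $(z,v)$ to $(z',v')$.
\end{proof}

\begin{theorem}[Factors of the plane]
\label{thm:factors}
A computable Polish space $X$ satisfies $X\times\IR^2\approx\IR^2$ if and only if it is c-connected and locally c-connected.
\end{theorem}
\begin{proof}
Suppose that $X$ is c-connected and locally c-connected. We show that $X\times\IR^\IN$ is flexible,
where $\IR^\IN$ carries the complete metric $\sup_i\min(2^{-i},|a_i-b_i|)$.
Let $\QQ$ consist of the projections onto the spaces $X\times\IR^n$ followed by monotone maps $q:X\times\IR^n\to E$.
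It contains a map to a point, as $X$ is c-connected.

Given such a $q$, a monotone map $\pi:E'\to E$ and $k$, Proposition~\ref{prop:factor-lifting}
provides a monotone lift $g:X\times\IR^{n+2}\to E'$.
We regard $g$ as a map on $X\times\IR^{n+2+k}$, where it is still monotone, and apply Lemma~\ref{lem:refinement}.
The fibres of the resulting map have diameter at most $2^{-k}$ in $X\times\IR^\IN$ as well.
This proves flexibility.

The plane is flexible by the proof of Theorem~\ref{thm:thick}, so $X\times\IR^\IN\approx\IR^2$ by Theorem~\ref{thm:back-and-forth}.
Taking a point for $X$ gives $\IR^\IN\approx\IR^2$. Hence $X\times\IR^2\approx X\times\IR^\IN\approx\IR^2$.

Conversely, let $h:X\times\IR^2\to\IR^2$ be a c-homeomorphism.
We obtain c-paths in $X$ by projecting the images of segments under $h^{-1}$. So $X$ is c-connected.
For the $i$-th ball $O_i$ of the plane, Fact~\ref{fact:tools}~(1) represents $h^{-1}(O_i)$ as a c.e.\ union of balls.
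Let $V_i$ be the projection of this union to $X$.
Given $x\in(V_i)_\cc$, we can find a rational $v$ with $h(x,v)\in O_i$.
Since $O_i$ is convex, it follows that $V_i$ is c-connected, uniformly in $i$.
For a ball $B$ of $X$, we can enumerate balls $O_i$ whose computable points exhaust $h(B\times\IR^2)$.
The corresponding $V_i$ satisfy Definition~\ref{def:local}~(1).
\end{proof}

\begin{corollary}[Infinite-dimensional spaces]
The spaces $\IR^\IN$, $[0,1]^\IN$, $\ell^2$ and $\mathcal C[0,1]$ are c-homeomorphic to $\IR^2$.
For every computable Polish space $X$, the set $X_\cc$ embeds into $\IR^2_\cc$ by a computable map with computable inverse.
\end{corollary}
\begin{proof}
Each of the four spaces is computably homeomorphic to $Y\times\IR^2$ or $Y\times[0,1]^2$,
where $Y$ is a convex computable Polish space whose balls are convex.
For $\mathcal C[0,1]$ we take the space of functions that vanish at $0$ and $1$.
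Such a $Y$ is c-connected and locally c-connected, and $[0,1]^2\approx\IR^2$. So Theorem~\ref{thm:factors} applies.
For the last claim we use the embedding $x\mapsto(\min(1,d(x,c_i)))_{i\in\IN}$ into $[0,1]^\IN$, where the $c_i$ are the special points.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

On computable points, a finite polyhedron is determined by its cut graph.
After multiplication by the plane, all c-connected and locally c-connected spaces become the same.
In view of these results, the failure of the Brouwer Fixed Point Theorem on computable points is one instance of a general fact:
no property that is invariant under c-homeomorphisms distinguishes the square from any other connected thick polyhedron.

We have not classified arbitrary locally connected spaces without the additional factor.
Proposition~\ref{prop:extension} needs two-dimensional cells, so our proof does not cover the Sierpi\'nski carpet or the Menger sponge.

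\begin{question}
Let $X$ be a non-degenerate computable continuum that is locally connected, with a computable modulus, and has no local cut points.
Is $X\approx\IR^2$?
\end{question}

Whenever Theorem~\ref{thm:factors} applies to $X$, this amounts to asking whether $X\approx X\times\IR^2$.
We have also worked only with computable points, and we make no claim about the induction that
a formalization in second-order arithmetic would require.

\end{document}
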